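\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{{\rm E}}
\newcommand{\F}{{\rm F}}

\begin{document}

\title{Adapting to every quadratic loss on every monotone parameter space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $p$-variate Gaussian sequence model, Matsuda showed that the blockwise Efron--Morris estimator is exactly adaptive minimax when the matrix $Q$ of the quadratic loss equals the matrix $R$ of the Sobolev ellipsoid. We remove this restriction. First, we prove his conjectured sharp oracle inequality for the Efron--Morris estimator. Next, we find the Pinsker constant for arbitrary $Q$ and $R$ and show that the blockwise estimator attains it. Then, we construct a single estimator whose maximum risk, under every quadratic loss and on every monotone parameter space, is at most $1+\delta$ times the minimax risk plus $O(\delta^{-9}p\varepsilon^2\tr Q)$, where $\varepsilon$ is the noise level. The order $p\varepsilon^2\tr Q$ cannot be improved. For $p\geq2$, exact uniform adaptation is therefore possible if and only if the effective dimension of the problem is of larger order than $p$.
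\end{abstract}

\section{Introduction}
Consider the observations
\[
y_i=\theta_i+\varepsilon\xi_i,\quad i=1,2,\dots,
\]
where the $\xi_i\sim{\rm N}_p(0,I)$ are independent, $\varepsilon>0$ is known, and $\sum_i\|\theta_i\|^2<\infty$. For a $p\times p$ positive semidefinite matrix $Q$ and a parameter space $\Theta$, the risk and the minimax risk are
\[
R_Q(\theta,\hat\theta)=\E_\theta\sum_{i=1}^\infty(\hat\theta_i-\theta_i)^\top Q(\hat\theta_i-\theta_i),\qquad
R_Q^*(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}R_Q(\theta,\hat\theta).
\]
We call $\hat\theta$ asymptotically minimax for $(Q,\Theta)$ if $\sup_{\Theta}R_Q(\theta,\hat\theta)\sim R_Q^*(\Theta)$ as $\varepsilon\to0$. Our aim is to achieve this with an estimator that uses neither $Q$ nor $\Theta$. The basic parameter space is the multivariate Sobolev ellipsoid
\[
\Theta(\beta,R)=\Big\{\theta \;\Big|\; \sum_{i=1}^\infty a_{\beta,i}^2\,\theta_i^\top R^{-1}\theta_i\leq1\Big\},\qquad a_{\beta,i}=(2\lfloor i/2\rfloor)^\beta,
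\]
where $\beta>0$ and $R$ is positive definite.

For $p=1$, the theory is classical \cite{Johnstone,Tsybakov}. Pinsker \cite{Pinsker} found the exact asymptotic minimax risk on ellipsoids. Blockwise shrinkage attains it adaptively \cite{EP}, and penalized blockwise rules do so on general ellipsoids with monotone weights \cite{CT}. Ermakov \cite{Ermakov} obtained exact constants for sets defined by bounds on the tail sums $\sum_{i\geq k}\theta_i^2$.

For $p\geq2$, the closest work is that of Matsuda \cite{Matsuda}. His main theorem states that the blockwise Efron--Morris estimator is asymptotically minimax for $(Q,\Theta(\beta,Q))$ for all $\beta$ and all positive definite $Q$. He left open the case of general $Q$ and $R$, asking also whether linear estimators remain asymptotically minimax when $Q$ and $R$ do not commute. He further conjectured a sharp oracle inequality and proposed an extension to general ellipsoids. When the loss and the parameter space are known, linear estimators are near-optimal without any commutativity \cite{JN}. In particular, Pathak, Wainwright and Xiao \cite{PWX} determined the minimax risk on an ellipsoid within a factor of four by optimizing over Gaussian priors, and gave a refinement that is exact in certain limits.

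In this study, we answer Matsuda's questions and then determine how far exact adaptation extends. We work with \emph{monotone} parameter spaces, which are those closed under decreasing the matrices $\sum_{i\geq k}\theta_i\theta_i^\top$ in the L\"owner order. They include all $\Theta(\beta,R)$, analytic classes, and classes whose smoothness varies with the direction in $\mathbb{R}^p$. Our main result is an estimator $\hat\theta_*$, depending only on $p$ and $\varepsilon$, such that
\begin{equation}\label{main}
\sup_{\theta\in\Theta}R_Q(\theta,\hat\theta_*)\leq(1+\delta)R_Q^*(\Theta)+c\,\delta^{-9}p\,\varepsilon^2\tr Q
\end{equation}
for all $Q\succeq O$, all monotone $\Theta$ and all $\delta\in(0,1]$, where $c$ is an absolute constant. The bound is nonasymptotic and has no logarithmic factor. Singular $Q$ is allowed, so it covers each linear combination of the $p$ sequences. We also show that no estimator can have a remainder smaller than $(p-1)\varepsilon^2\tr Q$.

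Section~\ref{sec_pre} collects the tools. Section~\ref{sec_em} proves the conjectured oracle inequality. Section~\ref{sec_pinsker} introduces monotone sets and extends Pinsker's theorem. Section~\ref{sec_bem} treats the blockwise Efron--Morris estimator for general $Q$ and $R$. Section~\ref{sec_main} proves \eqref{main}, and Section~\ref{sec_lower} gives the lower bound. Section~\ref{sec_concl} concludes.

Throughout, $c$ denotes a positive absolute constant that may change between occurrences. We write $\preceq$ for the L\"owner order, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_\F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. The positive part of a symmetric matrix $A$ is $A_+$. The orthogonal projection onto a subspace $\mathcal{L}$ is $\Pi_{\mathcal{L}}$. Intervals $(l,l']$ are intervals of integers.

\section{Preliminaries}\label{sec_pre}
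\subsection{Linear estimators}
For $n>0$ and $V\succeq O$, put $n:V=nV(V+nI)^{-1}$. Let $K=n(V+nI)^{-1}$ and $C=I-K$. If $W+U=Q^{1/2}$, completing the square gives
\begin{equation}\label{square}
\|V^{1/2}W\|_\F^2+n\|U\|_\F^2=\tr Q(n:V)+\|(V+nI)^{1/2}(CW-KU)\|_\F^2,
\end{equation}
and the last term vanishes at $W=KQ^{1/2}$. In particular, suppose that an $n\times p$ matrix $Y$ has mean $M$ and independent standard Gaussian errors, and let $V=M^\top M$. Then $YC$ is the best estimator of the form $YC'$ for every $Q$, and its risk is $\tr Q(n:V)$.

\begin{lemma}\label{lem_saddle}
Let $\mathcal{V}$ be a nonempty compact convex set of finite sequences $(V_b)$ of positive semidefinite matrices, let $n_b>0$, and put $\omega=\max_{\mathcal{V}}\sum_b\tr Q(n_b:V_b)$. There are matrices $W_b$ such that
\[
\sum_b\big(\|V_b^{1/2}W_b\|_\F^2+n_b\|Q^{1/2}-W_b\|_\F^2\big)\leq\omega\quad\text{for all }(V_b)\in\mathcal{V}.
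\]
\end{lemma}
\begin{proof}
The left side is affine in $(V_b)$, and convex and coercive in $(W_b)$. Apply the minimax theorem and \eqref{square}.
\end{proof}

\subsection{Gaussian matrices and cloning}
If $Z$ is an $n\times p$ standard Gaussian matrix with $n\geq p$, then for $t>0$ each of the events
\begin{equation}\label{DS}
\|Z\|>\sqrt n+\sqrt p+t,\qquad \sigma_{\min}(Z)<\sqrt n-\sqrt p-t
\end{equation}
has probability at most $e^{-t^2/2}$ \cite[Theorem II.13]{DS}.

We also use Gaussian sample cloning, a device from the theory of aggregation \cite{Nemirovski}. Let $\varepsilon=1$ and $\sum_a\sigma_a^{-2}\leq1$. The matrix ${\rm diag}(\sigma_a^2)-\mathbf{1}\mathbf{1}^\top$ is then positive semidefinite. Add to each scalar observation an independent centered Gaussian vector with this covariance. This produces mutually independent \emph{clones} of the data, with mean $\theta$ and noise variances $\sigma_a^2$. By Jensen's inequality, averaging an estimator over the added noise does not increase any of its quadratic risks.

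\section{Sharp oracle inequality for the Efron--Morris estimator}\label{sec_em}
Let $Y\in\mathbb{R}^{n\times p}$ have independent entries $Y_{ij}\sim{\rm N}(M_{ij},1)$, and suppose that $m=n-p-1>0$. The Efron--Morris estimator \cite{EM} is $\hat M_{\rm EM}=Y(I-m(Y^\top Y)^{-1})$. Matsuda and Strawderman \cite{MS} showed that
\begin{equation}\label{EMrisk}
\E[(\hat M_{\rm EM}-M)^\top(\hat M_{\rm EM}-M)]=nI-m^2\,\E[(Y^\top Y)^{-1}].
\end{equation}
In \cite{Matsuda}, this matrix is bounded by $n:M^\top M+2(p+1)I$, and it is conjectured that the factor $2$ can be removed.

\begin{theorem}\label{th_oracle}
For every $M$,
\[
\E[(\hat M_{\rm EM}-M)^\top(\hat M_{\rm EM}-M)]\preceq m:M^\top M+(p+1)I\preceq n:M^\top M+(p+1)I,
\]
with equality at $M=O$.
\end{theorem}
\begin{proof}
After a rotation of the columns, $G=M^\top M$ is diagonal. The law of $Y^\top Y$ depends only on $G$, so it is unchanged when a column of $Y$ changes sign. Hence $\E[(Y^\top Y)^{-1}]$ is diagonal.

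The $j$-th diagonal entry of $(Y^\top Y)^{-1}$ is the reciprocal of the squared distance from the $j$-th column of $Y$ to the span of the others. Given the other columns, this squared distance is noncentral chi-square with $m+2$ degrees of freedom and noncentrality $\lambda\leq G_{jj}$. As in the scalar case \cite{Johnstone}, we use its Poisson mixture representation. For a Poisson variable $\nu$ with mean $\lambda/2$, the reciprocal has conditional expectation
\[
\E[(m+2\nu)^{-1}]\geq(m+\lambda)^{-1}\geq(m+G_{jj})^{-1},
\]
with equality when $G=O$. Thus $\E[(Y^\top Y)^{-1}]\succeq(G+mI)^{-1}$. Substitute this into \eqref{EMrisk} and use $m:G=mI-m^2(G+mI)^{-1}$.
\end{proof}

\section{Monotone sets and Pinsker's theorem}\label{sec_pinsker}
\subsection{Monotone sets}
A nonempty set $\Theta\subset\ell^2$ is \emph{monotone} if it contains $\theta'$ whenever it contains some $\theta$ with
\[
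\sum_{i\geq k}\theta_i'\theta_i'^\top\preceq\sum_{i\geq k}\theta_i\theta_i^\top\quad\text{for all }k\geq1.
\]
Summation by parts shows that the ellipsoid
\begin{equation}\label{ellipsoid}
\Theta(A)=\Big\{\theta\in\ell^2 \;\Big|\; \sum_i\theta_i^\top A_i\theta_i\leq1\Big\},\qquad O\preceq A_1\preceq A_2\preceq\cdots,
\end{equation}
is monotone. The $A_i$ need not commute. Other examples are $\{\theta\mid\sum_ia_{\beta,i}^2\theta_i\theta_i^\top\preceq R\}$ and the Besov-type set $\{\theta\mid\sum_{i\geq k}\theta_i\theta_i^\top\preceq k^{-2\beta}R\text{ for all }k\}$. Unions, intersections and dilations of monotone sets are monotone. By dilation, it suffices to prove our nonasymptotic results for $\varepsilon=1$.

Call an interval $b=(l,l']$ of size $n_b=l'-l$ \emph{$\delta$-regular} if $p\delta^{-3}\leq n_b\leq\delta l$. Given $\theta$, put $G_b=\sum_{i\in b}\theta_i\theta_i^\top$. For a finite family of disjoint intervals, ordered from left to right, call $(V_b)$ \emph{feasible} if
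\[
V_b\succeq O\quad\text{and}\quad\sum_{b'\geq b}V_{b'}\preceq\sum_{b'\geq b}G_{b'}\quad\text{for every }b.
\]

\begin{lemma}\label{lem_lower}
Let $\varepsilon=1$, let $\Theta$ be monotone and let $\theta\in\Theta$. For any finite family of disjoint $\delta$-regular intervals and any feasible $(V_b)$,
\[
R_Q^*(\Theta)\geq(1-c\delta)\sum_b\tr Q(n_b:V_b).
\]
\end{lemma}
\begin{proof}
We may assume $\delta\leq1/64$. For $b=(l,l']$, let $b^-=(\lfloor(1-\delta)l\rfloor,\lfloor(1-\delta)l'\rfloor]$. These intervals are disjoint, and $b^-$ lies entirely to the left of $b$. Hence $\Theta$ contains every $\theta'$ that vanishes outside them and satisfies $\sum_{i\in b^-}\theta_i'\theta_i'^\top\preceq V_b$ for all $b$. We place independent priors on the intervals $b^-$, so that their Bayes risks add.

Fix $b$ and drop it from the notation. The size $m$ of $b^-$ satisfies $(1-2\delta)n\leq m\leq(1-\delta/2)n$. Put $V'=(n/\delta):V$. Comparing eigenvalues gives
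\[
V'\preceq V,\qquad V'\preceq\delta^{-1}(n:V),\qquad n:V'\succeq(1+\delta)^{-1}(n:V).
\]
Let $M=n^{-1/2}ZV'^{1/2}$, where $Z$ is an $m\times p$ standard Gaussian matrix. This prior has Bayes risk $(m/n)\tr Q(n:V')$. On the event $\mathcal{A}=\{\|Z\|^2\leq n\}$ we have $M^\top M\preceq V'$. Since $\sqrt m+\sqrt p\leq(1-\delta/8)\sqrt n$, \eqref{DS} gives
\[
\Pr(\mathcal{A}^c)\leq e^{-\delta^2n/128}\leq c\delta^4.
\]

We use the prior conditioned on $\mathcal{A}$. Let $r$ be its Bayes risk and $\hat M$ its posterior mean. By convexity, $\hat M^\top\hat M\preceq V'$. Evaluating $\hat M$ under the unconditioned prior and applying the Cauchy--Schwarz inequality yields
\[
\frac mn\tr Q(n:V')\leq r+2\E\big[1_{\mathcal{A}^c}\big(\tr QV'+\|MQ^{1/2}\|_\F^2\big)\big]\leq r+c\delta^2\tr QV'.
\]
Therefore $r\geq(1-c\delta)\tr Q(n:V)$.
\end{proof}

\subsection{Pinsker's theorem without commutativity}
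For $A\succeq O$, define
\[
\psi_Q(A)=\min\{\|Q^{1/2}-W\|_\F^2\mid WW^\top\preceq A\}.
\]
This is the squared Wasserstein distance from ${\rm N}_p(0,Q)$ to the centered Gaussian laws with covariance at most $A$, a quantity studied in \cite{AJ}. It is nonincreasing in $A$, lies in $[0,\tr Q]$, and vanishes for $A\succeq Q$. Also, $\psi_Q(\kappa^2A)$ is continuous in $\kappa$. The next theorem is a dual form of the Gaussian-prior characterization in \cite{PWX}, with a leading constant close to one.

\begin{theorem}\label{th_pinsker}
For the ellipsoid \eqref{ellipsoid} with $A_2$ positive definite, let
\[
R^{\rm lin}=\inf_{\kappa\geq0}\Big\{\kappa^2+\varepsilon^2\sum_{i=1}^\infty\psi_Q(\kappa^2A_i)\Big\}.
\]
The minimax risk among linear estimators is at most $R^{\rm lin}$, and for every $\delta\in(0,1]$,
\[
R_Q^*(\Theta(A))\leq R^{\rm lin}\leq(1+\delta)R_Q^*(\Theta(A))+c\,\delta^{-4}p\,\varepsilon^2\tr Q.
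\]
\end{theorem}
\begin{proof}
Let $\varepsilon=1$, and let $W_i$ attain $\psi_Q(\kappa^2A_i)$. The rows of $W_i$ lie in the range of $Q$, since projecting them onto it preserves the constraint and can only decrease the objective. Thus there is a linear estimator with $Q^{1/2}\hat\theta_i=(Q^{1/2}-W_i)^\top y_i$. On $\Theta(A)$, its risk is
\[
\sum_i\big(\theta_i^\top W_iW_i^\top\theta_i+\|Q^{1/2}-W_i\|_\F^2\big)\leq\kappa^2+\sum_i\psi_Q(\kappa^2A_i).
\]

For the second inequality, take $\delta$ small. Put $l_0=\lceil2p\delta^{-4}\rceil$, $n_r=\lfloor\delta l_{r-1}\rfloor$ and $l_r=l_{r-1}+n_r$. The intervals $(l_{r-1},l_r]$ are $\delta$-regular, and $n_{r+1}\leq(1+3\delta)n_r$. Let $\mathcal{V}$ consist of the positive semidefinite sequences $(V_1,\dots,V_m)$ with $\sum_r\tr A_{l_r}V_r\leq1$. Each of them is the sequence $(G_b)$ of some $\theta\in\Theta(A)$.

Take $(W_r)$ from Lemma~\ref{lem_saddle} and put $\kappa_m^2=\max_{\mathcal{V}}\sum_r\|V_r^{1/2}W_r\|_\F^2$. Testing on a single rank-one $V_r$ shows that $W_rW_r^\top\preceq\kappa_m^2A_{l_r}$. Lemma~\ref{lem_lower} now gives
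\begin{align*}
R_Q^*(\Theta(A))&\geq(1-c\delta)\Big(\kappa_m^2+\sum_{r\leq m}n_r\psi_Q(\kappa_m^2A_{l_r})\Big)\\
&\geq(1-c\delta)\Big(\kappa_m^2+\sum_{l_1<i\leq l_{m+1}}\psi_Q(\kappa_m^2A_i)\Big).
\end{align*}
If the left side is finite, then $\kappa_m$ is bounded, and we let $m\to\infty$ along a convergent subsequence. The omitted terms $i\leq l_1$ contribute at most $l_1\tr Q$. Rescaling $\delta$ completes the proof.
\end{proof}

\begin{corollary}\label{cor_pinsker}
For $\beta>0$, nonzero $Q\succeq O$ and positive definite $R$, linear estimators are asymptotically minimax for $(Q,\Theta(\beta,R))$, and
\[
R_Q^*(\Theta(\beta,R))\sim P(\beta,Q,R)\,\varepsilon^{4\beta/(2\beta+1)},
\]
where
\[
P(\beta,Q,R)=(2\beta+1)\left(\frac1{2\beta}\int_0^\infty\psi_Q(x^{2\beta}R^{-1})\,{\rm d}x\right)^{2\beta/(2\beta+1)}.
\]
\end{corollary}
\begin{proof}
The integrand is continuous, nonincreasing and compactly supported, and it equals $\tr Q$ at zero. So the integral $\mathcal{I}$ is positive and finite. Since $(i-1)^\beta\leq a_{\beta,i}\leq i^\beta$,
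\[
\Big|\sum_i\psi_Q(\kappa^2a_{\beta,i}^2R^{-1})-\kappa^{-1/\beta}\mathcal{I}\Big|\leq\tr Q.
\]
The minimum of $\kappa^2+\varepsilon^2\kappa^{-1/\beta}\mathcal{I}$ is $P(\beta,Q,R)\varepsilon^{4\beta/(2\beta+1)}$. Apply Theorem~\ref{th_pinsker}.
\end{proof}

If $Q={\rm diag}(q_j)$ and $R={\rm diag}(r_j)$, the integrand is $\sum_j(q_j^{1/2}-x^\beta r_j^{-1/2})_+^2$. For $Q=R$, this recovers the constant in \cite{Matsuda}.

\section{Adaptive minimaxity of the blockwise Efron--Morris estimator}\label{sec_bem}
We recall the estimator $\hat\theta_{\rm BEM}$ of \cite{Matsuda}. Put $N=\lfloor\varepsilon^{-2}\rfloor$ and $\rho=1/\log(1/\varepsilon)$, and let $J$ be the first integer with $\rho^{-1}(1+\rho)^J\geq\varepsilon^{-2}$. Set $l_0=0$, $l_j=\lfloor\rho^{-1}(1+\rho)^j\rfloor$ for $0<j<J$, and $l_J=N$. On each block $(l_{j-1},l_j]$ of size $n_j\geq p+2$, apply the Efron--Morris estimator at noise level $\varepsilon$. On smaller blocks use $y_i$, and for $i>N$ use zero.

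\begin{theorem}\label{th_bem}
Fix $p$, $Q\succeq O$ and a monotone set $\Theta$. Suppose that
\[
\varepsilon^2\log^2(1/\varepsilon)+\sup_{\theta\in\Theta}\sum_{i>N}\theta_i^\top Q\theta_i=o(R_Q^*(\Theta)).
\]
Then $\hat\theta_{\rm BEM}$ is asymptotically minimax for $(Q,\Theta)$. In particular, for all $\beta>0$, nonzero $Q\succeq O$ and positive definite $R$,
\[
\sup_{\theta\in\Theta(\beta,R)}R_Q(\theta,\hat\theta_{\rm BEM})\sim R_Q^*(\Theta(\beta,R))\sim P(\beta,Q,R)\,\varepsilon^{4\beta/(2\beta+1)}.
\]
\end{theorem}
\begin{proof}
Let $G_j$ be the sum of $\theta_i\theta_i^\top$ over the $j$-th block. By Theorem~\ref{th_oracle},
\[
R_Q(\theta,\hat\theta_{\rm BEM})\leq\varepsilon^2\sum_{j=1}^J\tr Q(n_j:\varepsilon^{-2}G_j)+(p+1)J\varepsilon^2\tr Q+\sum_{i>N}\theta_i^\top Q\theta_i.
\]
We have $J=O(\log^2(1/\varepsilon))$, $n_1\leq\rho^{-1}+1$, and $n_j\leq3\rho l_{j-1}$ for $j\geq2$. Fix a small $\delta$. For small $\varepsilon$, the blocks that are not $\delta$-regular therefore have total size at most $n_1+Jp\delta^{-3}$. Their contribution to the first term is $O(\varepsilon^2\log^2(1/\varepsilon))$. By Lemma~\ref{lem_lower}, the other blocks contribute at most $(1-c\delta)^{-1}R_Q^*(\Theta)$. Let $\varepsilon\to0$ and then $\delta\to0$.

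On $\Theta(\beta,R)$ the tail sum is $O(\varepsilon^{4\beta})$, so Corollary~\ref{cor_pinsker} verifies the hypothesis.
\end{proof}

The logarithm is a real limitation of $\hat\theta_{\rm BEM}$. By the equality case of Theorem~\ref{th_oracle}, its risk at $\theta=0$ is of order $\varepsilon^2\log^2(1/\varepsilon)$. On the analytic ellipsoid with $A_i=e^iI$, the minimax risk is only $O(\varepsilon^2\log(1/\varepsilon))$.

\section{Adaptive minimaxity over all monotone sets}\label{sec_main}
We now state the main theorem.

\begin{theorem}\label{th_main}
For every $p\geq1$ and $\varepsilon>0$, there is an estimator $\hat\theta_*$ such that
\[
\sup_{\theta\in\Theta}R_Q(\theta,\hat\theta_*)\leq(1+\delta)R_Q^*(\Theta)+c\,\delta^{-9}p\,\varepsilon^2\tr Q
\]
for all $Q\succeq O$, all monotone sets $\Theta$ and all $\delta\in(0,1]$.
\end{theorem}

Thus, for fixed $p$, $\hat\theta_*$ is asymptotically minimax whenever $R_Q^*(\Theta)/\varepsilon^2\to\infty$, however slowly. This includes every ellipsoid \eqref{ellipsoid} under every nonzero $Q$, because such an ellipsoid contains a neighborhood of the origin in each finite set of coordinates.

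The blockwise estimator pays about $p\varepsilon^2\tr Q$ on every block, because it estimates each shrinkage matrix separately. We estimate all shrinkage matrices jointly, by a chain of linear regressions on decreasing subspaces. The signal lost along the chain can be regarded as energy moved to lower frequencies, and a monotone set allows such a move.

\subsection{Pooled shrinkage estimator}
Let $\varepsilon=1$ and fix an integer $S\geq0$. For $0\leq s\leq S$, the \emph{octave} $\mathcal{O}_s=(p2^s,p2^{s+1}]$ has size $N_s=p2^s$. Divide it into $2^{\lfloor s/9\rfloor}$ equal intervals, called \emph{cells}. A cell $j\subset\mathcal{O}_s$ has size $n_j\geq p2^{8s/9}$. Let $Y_j=M_j+Z_j$ be its $n_j\times p$ data matrix, with mean $M_j$, and put
\[
G_j=M_j^\top M_j,\qquad\Sigma_j=G_j+n_jI,\qquad K_j=n_j\Sigma_j^{-1},\qquad C_j=I-K_j.
\]
Generate a \emph{pilot} clone with noise variance $2$, and further clones indexed by $r=0,\dots,S$ with variances $\sigma_r^2=4(r+1)^2$. The reciprocals of these variances sum to less than one. A clone $Y_j'$ with variance $\sigma^2$ gives the unbiased estimate $Y_j'^\top Y_j'-\sigma^2n_jI$ of $G_j$. Denote it by $\bar G_j$ for the pilot and by $G_j^{(r)}$ for clone $r$.

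\medskip\noindent\emph{Step 1: estimates of the shrinkage matrices.}
For $j\subset\mathcal{O}_s$, put
\[
\bar\Sigma_j=(1+2^{-s/3})\{(\bar G_j)_++n_jI\},\qquad\bar C_j=I-n_j\bar\Sigma_j^{-1}.
\]
Then $\bar\Sigma_j\succeq n_jI$ and $O\preceq\bar C_j\preceq I$. Our target is $X_j=\bar\Sigma_j^{1/2}C_j$. One Newton step from the pilot gives the estimates
\[
X_j^{(r)}=\bar\Sigma_j^{1/2}\big\{I-2n_j\bar\Sigma_j^{-1}+n_j\bar\Sigma_j^{-1}(G_j^{(r)}+n_jI)\bar\Sigma_j^{-1}\big\}.
\]
Stack these matrices vertically to form $X$ and $X^{(r)}$. Each has $p$ columns in the Euclidean space $\mathcal{H}=\bigoplus_j\mathbb{R}^p$.

\medskip\noindent\emph{Step 2: subspaces selected by the pilot.}
Define
\[
H_s=\sum_{t=s}^S2^{(t-s)/4}N_t^{-1}\sum_{j\subset\mathcal{O}_t}n_j\bar C_j.
\]
For an integer $k\geq1$, write $\delta=2^{-k}$. Divide each $\mathcal{O}_s$ with $s\geq9k$ into $2^k$ equal intervals, called \emph{blocks of level $k$}. Each block $b\subset\mathcal{O}_s$ is a union of cells, has size $n_b=\delta N_s$, and is $\delta$-regular. Let $\mathcal{E}_s$ be the spectral subspace of $H_s$ for the eigenvalues in $[\delta^5,\delta^{-2}]$. Let $\Phi_j$ be the spectral projection of $\bar C_j$ for the eigenvalues greater than $\delta^2$. Both depend on $k$. Put
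\[
\mathcal{P}_b=\big\{(n_j\bar\Sigma_j^{-1/2}\Phi_jx)_{j\subset b}\;\big|\;x\in\mathcal{E}_s\big\},
\]
regarded as a subspace of $\mathcal{H}$ supported on the cells of $b$.

Let $\mathcal{L}_s$ be spanned by all vectors supported on $\mathcal{O}_0\cup\dots\cup\mathcal{O}_s$, together with all $\mathcal{P}_b$ of levels $k\leq s/9$, in whichever octave $b$ lies. Then $\mathcal{L}_0\subset\dots\subset\mathcal{L}_S=\mathcal{H}$.

Since $H_s\succeq2^{1/4}H_{s+1}$, each of the $p$ ordered eigenvalues lies in $[\delta^5,\delta^{-2}]$ for at most $28k+1$ values of $s$. The spaces $\mathcal{P}_b$ of level $k$ therefore have total dimension at most $p2^k(28k+1)$. Hence
\begin{equation}\label{dim}
\dim\mathcal{L}_s\leq cp(s+1)2^{s/9}.
\end{equation}

\medskip\noindent\emph{Step 3: the regression chain.}
Put $\mathcal{U}_S=\mathcal{H}$ and write $\Pi_s=\Pi_{\mathcal{U}_s}$. For $s=S,\dots,1$, define
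\[
\mathcal{U}_{s-1}=\mathcal{L}_{s-1}+\text{(column space of }\Pi_sX^{(s)}).
\]
Finally, put $\hat X=\Pi_0X^{(0)}$ and
\[
\hat M_j=\begin{cases}Y_j\bar\Sigma_j^{-1/2}\hat X_j,&\text{if }Y_j^\top Y_j\preceq\bar\Sigma_j,\\ Y_j,&\text{otherwise.}\end{cases}
\]
The estimator $\hat\theta^S$ equals $y_i$ for $i\leq p$, equals $\hat M_j$ on cell $j$, and is zero for $i>p2^{S+1}$.

\subsection{Accuracy of the pilot and of the chain}
Put
\[
T_j=\bar\Sigma_j^{-1/2}\Sigma_j\bar\Sigma_j^{-1/2},\qquad\zeta_j=\max(\|T_j\|,\|T_j^{-1}\|)-1.
\]
Both $\|T_j-I\|$ and $\|T_j^{-1}-I\|$ are at most $\zeta_j$. Let $\Lambda$ be the smallest number such that $\Lambda\geq1$ and $\zeta_j\leq\Lambda2^{-s/3}$ for all $s$ and $j\subset\mathcal{O}_s$. Choose a fixed projection $\Pi^j$ of rank $p$ with $\Pi^jM_j=M_j$, and put
\[
\eta_j=n_j^{-1/2}\|\Pi^jZ_j\|+\|n_j^{-1}Z_j^\top Z_j-I\|.
\]
The following routine estimates are proved in the Appendix.

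\begin{lemma}\label{lem_pilot}
We have $\E\Lambda^9\leq c$. For $j\subset\mathcal{O}_s$,
\[
\E[(1+\zeta_j)\eta_j^2]\leq cp/n_j,\qquad\Pr(Y_j^\top Y_j\not\preceq\bar\Sigma_j)\leq c2^{-4s}.
\]
\end{lemma}

Write $\bar\E$ for expectation given the pilot.

\begin{lemma}\label{lem_chain}
There are matrices $D_0,\dots,D_S$ such that $\bar\E[(\hat X-X)^\top(\hat X-X)]=\sum_sD_s$ and
\begin{equation}\label{chain}
O\preceq D_s\preceq c\Lambda^4p2^{2s/9}I,\qquad\sum_{t>s}D_t\preceq X^\top(I-\Pi_{\mathcal{L}_s})X.
\end{equation}
\end{lemma}
\begin{proof}
We first bound the bias and variance of $X^{(r)}$. We have
\[
\bar\E X_j^{(r)}-X_j=n_j(T_j^{-1}-2I+T_j)\bar\Sigma_j^{-1/2},
\]
which has norm at most $\sqrt{n_j}\,\zeta_j^2$. Hence
\[
\|\bar\E X^{(r)}-X\|^2\leq\Lambda^4\sum_sN_s2^{-4s/3}\leq5\Lambda^4p.
\]
For fixed vectors $a$ and $v$, a Gaussian moment calculation gives
\[
{\rm Var}(a^\top G_j^{(r)}v)\leq2\sigma_r^4\big(\|v\|^2a^\top\Sigma_ja+\|a\|^2v^\top\Sigma_jv\big).
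\]
Take unit vectors $f=(f_j)\in\mathcal{H}$ and $u\in\mathbb{R}^p$, and apply this with $a=\bar\Sigma_j^{-1/2}f_j$ and $v=n_j\bar\Sigma_j^{-1}u$. The right side is at most $4\sigma_r^4(1+\zeta_j)\|f_j\|^2$. The cells are independent, so $f^\top X^{(r)}u$ has conditional variance at most $8\Lambda\sigma_r^4$.

Given the pilot, $\Pi_s$ depends only on the clones $r>s$. Its rank is at most $\dim\mathcal{L}_s+p$. Expanding in an orthonormal basis of $\mathcal{U}_s$ and using \eqref{dim}, we obtain
\begin{equation}\label{noise}
\bar\E[(X^{(s)}-X)^\top\Pi_s(X^{(s)}-X)]\preceq c\Lambda^4p(s+1)^52^{s/9}I\preceq c\Lambda^4p2^{2s/9}I.
\end{equation}

Let $D_0$ be the left side of \eqref{noise} for $s=0$. For $s\geq1$, put $D_s=\bar\E[X^\top(\Pi_s-\Pi_{s-1})X]$. The spaces $\mathcal{U}_s$ are nested, so the asserted decomposition follows from Pythagoras' theorem. By construction, $(\Pi_s-\Pi_{s-1})X^{(s)}=O$. We may therefore replace $X$ by $X^{(s)}-X$ in the definition of $D_s$, and \eqref{noise} gives the first bound in \eqref{chain}. The second follows from $\sum_{t>s}D_t=\bar\E[X^\top(I-\Pi_s)X]$ and $\mathcal{L}_s\subset\mathcal{U}_s$.
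\end{proof}

\subsection{Comparison with the minimax risk}
Let $B=\sum_jn_j\tr QC_j$ be the risk of the best linear estimator on the cells. Let $\omega_k$ be the maximum of $\sum_b\tr Q(n_b:V_b)$ over feasible sequences on the blocks of level $k$, with $\omega_k=0$ if there are no such blocks. The next lemma is the key step.

\begin{lemma}\label{lem_key}
For every realization of the pilot and every $k\geq1$ with $\delta=2^{-k}\leq1/\Lambda$,
\[
B+\sum_{s=0}^S\tr QD_s\leq(1+c\delta)\omega_k+c\,\delta^{-9}p\tr Q.
\]
\end{lemma}
\begin{proof}
The cells in octaves $s<9k$ and the matrices $D_s$ with $s\leq9k$ contribute at most $c\delta^{-9}p\tr Q$. We may thus assume $9k\leq S$ and consider only the remaining terms. For $s\geq9k$ and $j\subset\mathcal{O}_s$, the definition of $\Lambda$ and \eqref{chain} give
\begin{equation}\label{small}
\zeta_j\leq\delta^2,\qquad\|D_s\|\leq c\delta^3N_s.
\end{equation}
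Write $\omega=\omega_k$. By Lemma~\ref{lem_saddle}, there are $W_b$ and $U_b=Q^{1/2}-W_b$ such that
\begin{equation}\label{saddle}
\sum_b\big(\|V_b^{1/2}W_b\|_\F^2+n_b\|U_b\|_\F^2\big)\leq\omega\quad\text{for every feasible }(V_b).
\end{equation}
In particular, the numbers $w_b=\|G_b^{1/2}W_b\|_\F^2+n_b\|U_b\|_\F^2$ satisfy $\sum_bw_b\leq\omega$. For $b\subset\mathcal{O}_s$, put $h_b=n_b\|H_s^{1/2}U_b\|_\F^2$.

\medskip\noindent\emph{(a) We show that $\sum_bh_b\leq c\omega$.}
We have $\bar C_j\preceq C_j+\zeta_jI$, and $\sum_{t\geq s}2^{(t-s)/4}\Lambda2^{-t/3}\leq c$ for $s\geq9k$. Hence
\[
H_s\preceq cI+\sum_{t>s}2^{(t-s)/4}N_t^{-1}\sum_{j\subset\mathcal{O}_t}n_jC_j.
\]
For a cell $j$ in a later block $b'$, write $U_b=U_{b'}+W_{b'}-W_b$. Since $n_jC_j\preceq n_jI$ and $n_jC_j\preceq G_j$,
\[
\sum_{j\subset b'}n_j\|C_j^{1/2}U_b\|_\F^2\leq3w_{b'}+3\|G_{b'}^{1/2}W_b\|_\F^2.
\]
It follows that
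\[
h_b\leq cw_b+3\delta\sum_{t>s}2^{-3(t-s)/4}\sum_{b'\subset\mathcal{O}_t}\big(w_{b'}+\|G_{b'}^{1/2}W_b\|_\F^2\big).
\]
Each octave has $1/\delta$ blocks, and $\sum_{r\geq1}2^{-3r/4}<2$. Thus the terms involving $w_{b'}$ sum over $b$ to at most $6\omega$. For the same reason, the sequence
\[
V_b=\frac\delta2\sum_{t>s}2^{-3(t-s)/4}\sum_{b'\subset\mathcal{O}_t}G_{b'}
\]
distributes each $G_{b'}$ over earlier blocks with total weight less than one. It is therefore feasible, and \eqref{saddle} bounds the sum of the remaining terms by $6\omega$.

\medskip\noindent\emph{(b) We bound a cross term.}
Fix $b\subset\mathcal{O}_s$. Let $X_b$ and $\Xi_b$ be the stacks, over $j\subset b$, of $X_j$ and $\bar\Sigma_j^{1/2}K_jU_b$. Let $P_b$ be the projection onto $\mathcal{P}_b$ within these coordinates. By \eqref{small},
\begin{equation}\label{gram}
X_b^\top X_b\preceq(1+\delta^2)\sum_{j\subset b}C_j\Sigma_jC_j\preceq(1+\delta^2)G_b.
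\end{equation}
We claim that
\begin{equation}\label{cross}
|\langle(I-P_b)X_bW_b,\Xi_b\rangle|\leq c\delta(w_b+h_b).
\end{equation}

Split $U_b=U^-+U^0+U^+$ by projecting its columns onto the spectral subspaces of $H_s$ for eigenvalues below, in, and above $[\delta^5,\delta^{-2}]$. The $j$-th component of $\Xi_b$ is
\[
n_jT_j^{-1}\bar\Sigma_j^{-1/2}U_b=n_j\bar\Sigma_j^{-1/2}\Phi_jU^0+n_j\bar\Sigma_j^{-1/2}(I-\Phi_j)U_b+F_j,
\]
where
\[
F_j=n_j(T_j^{-1}-I)\bar\Sigma_j^{-1/2}U_b+n_j\bar\Sigma_j^{-1/2}\Phi_j(U^-+U^+).
\]
After stacking, the columns of the first term lie in $\mathcal{P}_b$. This term contributes nothing to \eqref{cross}.

The columns of the second term are orthogonal to $\mathcal{P}_b$, because $\Phi_j$ commutes with $\bar\Sigma_j$. Its contribution is therefore
\[
\sum_{j\subset b}\langle(I-\Phi_j)X_jW_b,\;n_j\bar\Sigma_j^{-1/2}U_b\rangle.
\]
Write $X_j=T_j^{-1}\Psi_jG_j^{1/2}$ with $\Psi_j=\bar\Sigma_j^{-1/2}G_j^{1/2}$. Then $\Psi_j\Psi_j^\top=\bar C_j+T_j-I\preceq\bar C_j+\delta^2I$. Hence $\|\Psi_j\|\leq\sqrt2$ and $\|(I-\Phi_j)\Psi_j\|\leq\sqrt2\,\delta$, so that
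\[
\|(I-\Phi_j)X_jW_b\|_\F\leq3\delta\|G_j^{1/2}W_b\|_\F.
\]
The second term thus contributes at most $3\delta w_b$ in absolute value.

For $F_j$, we have $n_b\|U^+\|_\F^2\leq\delta^2h_b$. Also $\sum_{j\subset b}n_j\Phi_j\preceq\delta^{-2}N_sH_s$, so
\[
\sum_{j\subset b}n_j\|\Phi_jU^-\|_\F^2\leq\delta^3N_s\|U_b\|_\F^2\leq\delta^2w_b.
\]
Together with \eqref{small}, these bounds give $\sum_{j\subset b}\|F_j\|_\F^2\leq c\delta^2(w_b+h_b)$. The Cauchy--Schwarz inequality and \eqref{gram} now prove \eqref{cross}.

\medskip\noindent\emph{(c) We account for the energy lost in the chain.}
Put $\lambda=(1+\delta^2)^{-1}$, $\Gamma_b=X_b^\top(I-P_b)X_b$ and $B_b=\sum_{j\subset b}n_j\tr QC_j$. Apply \eqref{square} in each cell and use $\Sigma_j\succeq\lambda\bar\Sigma_j$ to obtain
\[
w_b\geq B_b+\lambda\|X_bW_b-\Xi_b\|_\F^2\geq B_b+\lambda\|\Gamma_b^{1/2}W_b\|_\F^2-2|\langle(I-P_b)X_bW_b,\Xi_b\rangle|.
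\]
By (a) and (b),
\begin{equation}\label{gain}
\sum_b\big(w_b-\lambda\|\Gamma_b^{1/2}W_b\|_\F^2\big)\geq\sum_bB_b-c\delta\omega.
\end{equation}

For $s>9k$, let $b(s)$ be the first block in $\mathcal{O}_s$. The space $\mathcal{L}_{s-1}$ contains all coordinates in earlier octaves and all $\mathcal{P}_b$ of level $k$. Hence \eqref{chain} implies
\[
\sum_{t\geq s}D_t\preceq\sum_{b\geq b(s)}\Gamma_b.
\]
Moreover, $\lambda\Gamma_b\preceq G_b$ by \eqref{gram}. It follows that the sequence
\[
V_b=G_b-\lambda\Gamma_b+\lambda\sum_{s>9k}1\{b=b(s)\}D_s
\]
is feasible. Substituting it into \eqref{saddle} and using \eqref{gain} yields
\begin{equation}\label{budget}
\sum_bB_b+\lambda\Delta\leq(1+c\delta)\omega,\qquad\text{where }\Delta=\sum_{s>9k}\|D_s^{1/2}W_{b(s)}\|_\F^2.
\end{equation}
In particular, $\Delta\leq c\omega$. By \eqref{small} and $n_{b(s)}=\delta N_s$, we have $\sum_{s>9k}\|D_s^{1/2}U_{b(s)}\|_\F^2\leq c\delta^2\omega$. Since $Q^{1/2}=W_b+U_b$,
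\[
\sum_{s>9k}\tr QD_s\leq(\sqrt\Delta+c\delta\sqrt\omega)^2\leq\lambda\Delta+c\delta\omega.
\]
Combining this with \eqref{budget} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th_main}}
Let $\theta\in\Theta$ and $\delta\in(0,1]$, and put $D=\E\|(\hat X-X)Q^{1/2}\|_\F^2$. Given the pilot, choose the smallest $k$ with $2^k\geq c_0\Lambda/\delta$, where $c_0$ is a sufficiently large absolute constant. This choice enters only the analysis. Lemmas~\ref{lem_lower}, \ref{lem_chain} and~\ref{lem_key}, together with $\E\Lambda^9\leq c$, give
\begin{equation}\label{BD}
B+D\leq(1+\delta)R_Q^*(\Theta)+c\,\delta^{-9}p\tr Q.
\end{equation}

We next relate $B+D$ to the risk of $\hat\theta^S$. The data $Y_j$ are not independent of the clones, so we bound the loss pathwise. Put
\[
\Omega_j=Y_jC_j-M_j=Z_jC_j-M_jK_j.
\]
Then $\sum_j\E\|\Omega_jQ^{1/2}\|_\F^2=B$. If $Y_j^\top Y_j\preceq\bar\Sigma_j$, then $\|Y_j\bar\Sigma_j^{-1/2}\|\leq1$ and $\hat M_j-M_j=Y_j\bar\Sigma_j^{-1/2}(\hat X_j-X_j)+\Omega_j$. In this case,
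\begin{align}
\|(\hat M_j-M_j)Q^{1/2}\|_\F^2\leq{}&\|\Omega_jQ^{1/2}\|_\F^2+(1+\delta)\|(\hat X_j-X_j)Q^{1/2}\|_\F^2\nonumber\\
&+\delta^{-1}\|\bar\Sigma_j^{-1/2}Y_j^\top\Omega_jQ^{1/2}\|_\F^2.\label{loss}
\end{align}
Since $G_jK_j=n_jC_j$,
\[
Y_j^\top\Omega_j=M_j^\top Z_jC_j+(Z_j^\top Z_j-n_jI)C_j-Z_j^\top M_jK_j.
\]
For every vector $x$, it follows that
\[
\|\Sigma_j^{-1/2}Y_j^\top\Omega_jx\|^2\leq\eta_j^2\big(\sqrt{n_j}\|C_jx\|+\|M_jK_jx\|\big)^2\leq2\eta_j^2n_j\,x^\top C_jx.
\]
By Lemma~\ref{lem_pilot}, the last term of \eqref{loss} has expectation at most $c\delta^{-1}p\tr QC_j$. At most $c\delta^{-1/4}$ cells have $n_j<p\delta^{-2}$. Summing over all cells therefore gives at most $c\delta B+c\delta^{-2}p\tr Q$.

If $Y_j^\top Y_j\not\preceq\bar\Sigma_j$, the loss on cell $j$ is $\|Z_jQ^{1/2}\|_\F^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem_pilot}, these events contribute at most $c\sum_sN_s2^{-2s}\tr Q\leq cp\tr Q$. The first $p$ observations contribute $p\tr Q$. Using \eqref{BD} and rescaling $\delta$, we obtain
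\begin{equation}\label{finite}
R_Q(\theta,\hat\theta^S)\leq(1+\delta)R_Q^*(\Theta)+c\,\delta^{-9}p\tr Q+\sum_{i>p2^{S+1}}\theta_i^\top Q\theta_i.
\end{equation}
The constant does not depend on $S$. Averaging over the cloning noise makes $\hat\theta^S$ a function of $y$ alone and preserves \eqref{finite}.

It remains to remove the truncation. Let ${\rm P}_\theta$ be the law of $y$. Taking $\Theta=\{0\}$ and $Q=I$ in \eqref{finite} shows that $(\hat\theta^S)$ is bounded in the Hilbert space $L^2({\rm P}_0;\ell^2)$. By weak compactness and Mazur's lemma, there are convex combinations $\tilde\theta^m$ of $\{\hat\theta^S\mid S\geq m\}$ that converge in this space. A subsequence converges ${\rm P}_0$-almost surely; call the limit $\hat\theta_*$. For every $\theta\in\ell^2$, the laws ${\rm P}_\theta$ and ${\rm P}_0$ are equivalent, so the convergence also holds ${\rm P}_\theta$-almost surely. The last term of \eqref{finite} tends to zero for each $\theta$. Convexity of the loss and Fatou's lemma complete the proof. \qed

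\section{Limit of adaptation}\label{sec_lower}
The remainder in Theorem~\ref{th_main} is the cost of finding directions in which the signal vanishes. Let $p\geq2$, let $d\geq0$ be an integer, and put $n=d+p-1$. For a unit vector $u$, define the monotone sets
\[
\Theta_0=\{\theta\mid\theta_i=0\text{ for }i>n\},\qquad\Theta_u=\{\theta\in\Theta_0\mid u^\top\theta_i=0\text{ for }i>d\}.
\]
The minimax risk for an unrestricted normal mean gives $R_I^*(\Theta_0)=np\varepsilon^2$ and $R_{uu^\top}^*(\Theta_u)=d\varepsilon^2$.

\begin{theorem}\label{th_lower}
If $R_I(\theta,\hat\theta)$ is bounded on $\Theta_0$, then
\[
\sup_{\|u\|=1}\sup_{\theta\in\Theta_u}R_{uu^\top}(\theta,\hat\theta)\geq(d+p-1)\varepsilon^2.
\]
\end{theorem}
\begin{proof}
Let $\varepsilon=1$. Write $M$, $Y$ and $\hat M$ for the first $n$ rows of the parameter, data and estimator. Give the entries of $M$ independent ${\rm N}(0,t^2)$ priors, and set the other coordinates to zero. Let $u$ and $\hat u$ be unit normals to the last $p-1$ rows of $M$ and $Y$, respectively. Then $\theta\in\Theta_u$.

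As $t\to\infty$, $(Y-M)/t\to0$ in probability, while the law of $M/t$ is fixed. Thus $\min_\pm\|u\pm\hat u\|\to0$ in probability. By hypothesis, $\hat M-M$ is bounded in probability. Hence
\[
\|(\hat M-M)u\|-\|(\hat M-M)\hat u\|\to0\quad\text{in probability.}
\]
Given the data, $M\hat u$ is Gaussian with covariance $t^2(1+t^2)^{-1}I_n$. A translation does not increase the centered Gaussian measure of a ball centered at the origin (Anderson's inequality). For every $L>0$, we conclude that
\[
\liminf_{t\to\infty}\E\min\{\|(\hat M-M)u\|^2,L\}\geq\E\min\{\chi_n^2,L\}.
\]
The right side tends to $n$ as $L\to\infty$.
\end{proof}

Taking $d=0$ shows that an inequality of the form \eqref{main}, with any leading constant, must have a remainder of at least $(p-1)\varepsilon^2\tr Q$.

Call $R_Q^*(\Theta)/(\varepsilon^2\tr Q)$ the \emph{effective dimension} of $(Q,\Theta)$. For an integer $d\geq1$, define
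\[
\alpha(p,d)=\inf_{\hat\theta}\sup_{(Q,\Theta)}\frac{\sup_{\theta\in\Theta}R_Q(\theta,\hat\theta)}{R_Q^*(\Theta)},
\]
where $(Q,\Theta)$ ranges over nonzero $Q\succeq O$ and monotone $\Theta$ whose effective dimension is finite and at least $d$. By dilation, $\alpha(p,d)$ does not depend on $\varepsilon$.

\begin{corollary}
For $p\geq2$, we have $\alpha(p,d)\geq1+(p-1)/d$. If $d\geq p$, then $\alpha(p,d)\leq1+c(p/d)^{1/10}$. Consequently, along any sequence with $p\geq2$,
\[
\alpha(p,d)\to1\quad\text{if and only if}\quad d/p\to\infty.
\]
\end{corollary}
\begin{proof}
The pairs $(I,\Theta_0)$ and $(uu^\top,\Theta_u)$ all have effective dimension at least $d$, so Theorem~\ref{th_lower} gives the lower bound. For the upper bound, take $\delta=(p/d)^{1/10}$ in Theorem~\ref{th_main}.
\end{proof}

\section{Conclusion}\label{sec_concl}
Exact adaptation in the multivariate Gaussian sequence model requires no relation between the loss and the ellipsoid. On Sobolev ellipsoids, the blockwise Efron--Morris estimator already suffices. Pooling the shrinkage matrices extends exact adaptation to all monotone sets whose effective dimension is of larger order than $p$, and for $p\geq2$ this threshold is sharp.

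We have not determined the exact order of $\alpha(p,d)-1$, which our bounds place between $p/d$ and $(p/d)^{1/10}$. Also, $\hat\theta_*$ is obtained by a compactness argument. The truncated estimator $\hat\theta^S$ is explicit and satisfies \eqref{finite}, but we have not optimized its constants or studied its numerical performance. It would be useful to find a simpler estimator with the same guarantee.

\appendix
\section{Proof of Lemma~\ref{lem_pilot}}
Fix a cell in $\mathcal{O}_s$ and omit its index. Write the pilot as $\bar Y=M+\sqrt2\bar Z$, and define $\bar\eta$ from $\bar Z$ as $\eta$ was defined from $Z$. The norm $\|\Pi^jZ\|$ is distributed as that of a $p\times p$ standard Gaussian matrix. Thus \eqref{DS} gives, for every $q\geq1$,
\begin{equation}\label{moments}
(\E\eta^q)^{1/q}=(\E\bar\eta^q)^{1/q}\leq c_q(p/n)^{1/2}\leq c_q2^{-4s/9},
\end{equation}
where $c_q$ depends only on $q$. Since $2|x^\top M^\top Zx|\leq n^{-1/2}\|\Pi^jZ\|\,x^\top\Sigma x$, and likewise for $\bar Z$,
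\[
Y^\top Y\preceq(1+\eta)\Sigma,\qquad-2\bar\eta\Sigma\preceq\bar G-G\preceq2\bar\eta\Sigma.
\]

Put $\Sigma'=\bar G_++nI$. Then $\Sigma'\succeq(1-2\bar\eta)\Sigma$. We always have $\bar G\succeq-2nI$, and $\bar G\succeq-2\bar\eta nI$ when $\bar\eta\leq1/2$. Hence $\bar G_+\preceq\bar G+4\bar\eta nI$, and so $\Sigma'\preceq(1+6\bar\eta)\Sigma$. In addition, $G\preceq2\bar Y^\top\bar Y+4\bar Z^\top\bar Z$ implies $\Sigma\preceq(9+4\bar\eta)\Sigma'$. Considering the cases $\bar\eta\leq1/4$ and $\bar\eta>1/4$ separately gives $\Sigma\preceq(1+40\bar\eta)\Sigma'$. As $\bar\Sigma=(1+2^{-s/3})\Sigma'$, we obtain
\[
\zeta\leq2^{-s/3}+40\bar\eta.
\]
Together with \eqref{moments} and the Cauchy--Schwarz inequality, this proves $\E[(1+\zeta)\eta^2]\leq cp/n$. Each octave has at most $2^{s/9}$ cells, so
\[
\E\Lambda^9\leq c+c\sum_{s\geq0}2^{s/9}\big(2^{s/3}2^{-4s/9}\big)^9\leq c.
\]

Finally, put $t=2^{-s/3}$. If $\eta,\bar\eta\leq t/6$, then
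\[
\bar\Sigma\succeq(1+t)(1-t/3)\Sigma\succeq(1+t/3)\Sigma\succeq Y^\top Y.
\]
By Markov's inequality and \eqref{moments} with $q=36$, this condition fails with probability at most $c2^{-4s}$. \qed

\end{document}
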